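# RSK as a $\mathfrak{gl}_\infty$-crystal isomorphism, one column at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwon proved that the RSK correspondence is an isomorphism of $\mathfrak{gl}_\infty$-crystals and derived a flagged RSK correspondence. We give a short, self-contained proof of both results. A single step of the matrix-ball construction already commutes with every Kashiwara operator. For the operator of colour $0$, which is the substance of the theorem, this comes down to counting the coordinates equal to $1$ on one shadow line.

## 1. Introduction

Let $\mathcal M$ be the set of finitely supported matrices $(a_{ij})_{i,j\ge1}$ with nonnegative integer entries. Let $\mathcal T$ be the set of pairs of semistandard tableaux of the same anti-normal shape, that is, a Young diagram rotated by $180^\circ$. Both sets carry Kashiwara operators $e_k,f_k$ for $k\in\mathbb Z$. Let $\kappa$ be the anti-normal form of the RSK correspondence. All definitions are recalled in Section 2.

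**Theorem A** (Kwon [9, Theorem 3.6]). *The map $\kappa:\mathcal M\to\mathcal T$ is an isomorphism of $\mathfrak{gl}_\infty$-crystals.*

**Previous work.** Bijectivity and transposition symmetry of RSK and its variants are classical [1, 3, 8]. Compatibility with the colours $k\ne0$ is the bicrystal theorem of Lascoux [11] and Danilov–Koshevoy [2]; see also [13].

Kwon takes these results as input and treats colour $0$ by induction on the sum of the first column of the matrix. He follows a bumping path across the tableau, locates it relative to the boxes added by a power of $f_0$, and compares the $0$-signatures before and after the insertion in two cases. To my knowledge, no simpler proof has appeared. The later papers [10] quote the theorem, and Jang and Scrimshaw [4] state a version for Lusztig data and reverse plane partitions. A column-matching rule closely related to the $0$-signature also occurs in growth diagrams for the Burge correspondence [12, 13]. A proof by that route would need both the identification of the local rule with insertion and the bicrystal theorem.

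**What is new.** We show that one matrix-ball step
$$A\longmapsto b(A)\otimes\partial A,$$
which splits a matrix into a Young diagram and a smaller matrix, commutes with all the operators (Proposition 2). Theorem A follows by iteration. This simplifies the proof in three ways.

* The verification involves only one column of each tableau. There are no bumping paths, and the comparison of $0$-signatures is replaced by the single count (3).
* Bijectivity, symmetry and the bicrystal theorem are not assumed. They come out of the same argument.
* Kwon's descriptions of the Demazure crystals, proved in [9] by two separate case analyses, and his flagged RSK correspondence follow from one short argument (Section 6).

The step itself is the construction of Schensted, Knuth, Viennot and Fulton [16, 8, 17, 3], adapted to the present conventions. The check for $k\neq0$ is the familiar compatibility of insertion with crystal operators. We prove both. Iterating a one-step embedding is an idea familiar from Kashiwara [6].

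## 2. Definitions

These are the definitions of [9], except that we write $i$ for the letter $-i^\vee$.

**The signature rule** [7]. In a sequence of signs $+,-,0$, ignore the zeros and repeatedly cancel a $+$ immediately followed by a $-$. Then $f$ acts at the leftmost surviving $+$, and $e$ acts at the rightmost surviving $-$. If the required sign is missing, the result is the formal symbol $\mathbf 0$. The number of surviving $-$ signs is $\varepsilon$.

**Matrices.** Regard $A\in\mathcal M$ as a multiset of *balls*, with $a_{ij}$ balls at $(i,j)$. Such a ball has *letter* $i$ and *label* $j$. List the balls by increasing label, and by decreasing letter when labels are equal. This gives a labelled word $\operatorname{word}(A)$.

For $k>0$, give the letter $k$ the sign $+$ and the letter $k+1$ the sign $-$. The signature rule defines $\varepsilon_{-k}$ and operators $f_{-k},e_{-k}$, which change one $k$ to $k+1$ or the reverse. Labels are unchanged, and the word stays sorted. Colour $k$ is defined in the same way from the transpose $A^t$. Finally, $f_0$ adds a ball at $(1,1)$, $e_0$ removes one if possible, and $\varepsilon_0(A)=a_{11}$. We write $O$ for the zero matrix.

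**Pairs of columns.** A *column* is a finite set of positive integers, written increasingly from top to bottom. Let $\mathcal Y$ be the set of pairs $b=(C,D)$ of columns of equal size. With $[\,\cdot\,]$ the indicator and $k>0$, put
$$\sigma_{-k}(b)=[k\in C]-[k+1\in C],\qquad \sigma_k(b)=[k\in D]-[k+1\in D],$$
$$\sigma_0(b)=1-[1\in C]-[1\in D].$$
When the corresponding sign is $+1$, the operator $f_{-k}$ replaces $k$ by $k+1$ in $C$, the operator $f_k$ does so in $D$, and $f_0$ adjoins $1$ to both columns. The operators $e$ undo these changes.

Write $C=\{c_1>c_2>\cdots\}$ and $D=\{d_1>d_2>\cdots\}$. We identify $b$ with the Young diagram whose $r$th diagonal hook has $c_r$ boxes in its column and $d_r$ boxes in its row. Then, for every $k\in\mathbb Z$, the sign $\sigma_k(b)$ is $+1$ or $-1$ exactly when $b$ has an addable or removable box, respectively, of content $k$. (Content is column index minus row index.) The operators $f_k,e_k$ add and remove that box, as in [15].

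**Pairs of tableaux.** Record a pair of tableaux by its pairs of columns $b_1,b_2,\ldots$, numbered from the right. Semistandardness says precisely that these diagrams are nested:
$$\mathcal T=\{(b_1,b_2,\ldots): b_1\supseteq b_2\supseteq\cdots,\ \ b_s=\varnothing\text{ for large }s\}.$$
On any eventually empty sequence in $\mathcal Y$, define $e_k,f_k,\varepsilon_k$ by applying the signature rule to $\sigma_k(b_1),\sigma_k(b_2),\ldots$.

For colour $0$ this is Kwon's rule. For colours $\pm k\ne0$ he reads the tableaux by rows, which gives the same operators. Indeed, in the row reading the letters $k,k+1$ that share a column form cancelling blocks $k^p(k+1)^p$, and the remaining ones are met from right to left.

The operators preserve $\mathcal T\cup\{\mathbf 0\}$. If $f_k$ added to $b_s$ a box outside $b_{s-1}$, then $b_{s-1}$ would also carry a surviving $+$, further left. The argument for $e_k$ is symmetric.

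On both sides, the weight records the multiplicities of the letters and labels, or of the entries of the two tableaux, and $\varphi_k=\varepsilon_k+\langle\operatorname{wt},h_k\rangle$.

**Tensor notation.** Let $b\in\mathcal Y$, and let $x$ be a matrix or a sequence. Write $b\otimes x$ for $x$ with $b$ placed in front. The signature rule takes the form
$$
\varepsilon_k(b\otimes x)=\max\{0,\varepsilon_k(x)-\sigma_k(b)\},\qquad
f_k(b\otimes x)=\begin{cases}f_kb\otimes x&\text{if }\sigma_k(b)>\varepsilon_k(x),\\ b\otimes f_kx&\text{otherwise,}\end{cases}\tag{1}
$$
where $b\otimes\mathbf 0=\mathbf 0$. All maps below send $\mathbf 0$ to $\mathbf 0$.

**The map $\kappa$.** To insert $x$ into a column, replace the largest entry $y\le x$ by $x$; we say that $y$ is *bumped*. If there is no such entry, put $x$ on top. To insert into a tableau, start in the rightmost column and pass each bumped letter to the next column on the left.

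Let $P(A)$ be the result of inserting the letters of $\operatorname{word}(A)$, from right to left, into the empty tableau. Then
$$\kappa(A)=(P(A),P(A^t)).$$
This map visibly preserves weight.

## 3. One matrix-ball step

Write $(i,j)\prec(i',j')$ if $i<i'$ and $j<j'$. The *level* of a ball $u$ of $A$ is the largest $r$ for which there is a chain of balls $u=u_1\prec\cdots\prec u_r$.

Call a multiset of balls a *line* if no two are related by $\prec$. A nonempty line $L$ can be listed as
$$(i_1,j_1),\ldots,(i_p,j_p),\qquad i_1\le\cdots\le i_p,\quad j_1\ge\cdots\ge j_p.$$
So a line is determined by its multiset of letters and its multiset of labels. Deleting one largest letter and one largest label gives the line
$$\partial L=\{(i_1,j_2),(i_2,j_3),\ldots,(i_{p-1},j_p)\}.$$

The balls of level $r$ form a line $L_r$. When it is nonempty, let $c_r$ be its largest letter and $d_r$ its largest label. Every ball of level $r+1$ is $\prec$ a ball of level $r$, so both sequences strictly decrease. Define
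$$C(A)=\{c_1,c_2,\ldots\},\qquad D(A)=\{d_1,d_2,\ldots\},$$
$$b(A)=(C(A),D(A)),\qquad \partial A=\sum_r\partial L_r .$$
The construction is symmetric: $C(A^t)=D(A)$ and $\partial(A^t)=(\partial A)^t$.

**Lemma 1.** *Insert $\operatorname{word}(A)$, from right to left, into a single column that is initially empty. Give each bumped letter the label of the letter that bumped it. Then:*

* *the final column is $C(A)$;*
* *the labels of the insertions that bump nothing form $D(A)$;*
* *the bumped letters, written from right to left, form $\operatorname{word}(\partial A)$.*

*Consequently*
$$\kappa(A)=b(A)\otimes\kappa(\partial A).\tag{2}$$

*Proof.* We claim that a ball of level $r$ is put in position $r$ from the bottom. Assume this for all balls inserted before $(i,j)$. The balls $\succ(i,j)$ are exactly the earlier balls with letter greater than $i$. The entry in a given position never decreases, so there is such a ball of level $s$ exactly when position $s$ now holds an entry greater than $i$. If these positions are $1,\ldots,m$, then $(i,j)$ has level $m+1$ and is put in position $m+1$. This proves the claim.

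Position $r$ therefore receives the balls of $L_r$ in the order listed above. The first bumps nothing and has label $d_r$. The last has letter $c_r$ and stays. The bumped balls form $\partial L_r$.

The bumped balls also emerge in the right order. Their labels weakly decrease. If $x\le x'$ are inserted consecutively with the same label, then $x$ bumps a letter $\le x$ or nothing. Next $x'$ bumps a letter $\ge x$, because $x$ is now in the column.

Thus $P(A)$ is $P(\partial A)$ with the column $C(A)$ attached on the right. Applying this also to $A^t$ gives (2). $\square$

**Example.** Write $ij$ for $(i,j)$, and let $A=\{11,13,24,31,41,43\}$, as in [9, Example 3.7]. Then $L_1=\{24,43,41\}$ and $L_2=\{13,11,31\}$. Hence $b(A)=(\{3,4\},\{3,4\})$ and $\partial A=\{23,41,11,11\}$. Further steps give $(\{1,4\},\{1,3\})$, $(\{2\},\{1\})$ and $(\{1\},\{1\})$. These are the four pairs of columns of $\kappa(A)$.

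## 4. The step commutes with the operators

**Proposition 2.** *Put $\Phi(A)=b(A)\otimes\partial A$. For all $A\in\mathcal M$ and $k\in\mathbb Z$,*
$$\varepsilon_k(\Phi(A))=\varepsilon_k(A),\qquad f_k\Phi(A)=\Phi(f_kA).$$

### Proof for colour $0$

Let $a$ and $a'$ be the numbers of balls at $(1,1)$ in $A$ and $\partial A$, and put $\sigma=\sigma_0(b(A))$. Call a ball *interior* if both its coordinates exceed $1$. Let $m$ be the largest level of an interior ball of $A$, or $0$ if there is none.

A chain starting at an interior ball stays interior, so each of $L_1,\ldots,L_m$ contains an interior ball $(i_s,j_s)$. Such a line contributes no $1$ to $b(A)$. It also contributes no $(1,1)$ to $\partial A$, because $i_t>1$ for $t\ge s$ and $j_{t+1}>1$ for $t<s$.

Only interior balls can be $\succ$ another ball. Hence the only other line is $L=L_{m+1}$, which may be empty and has no interior ball. A ball at $(1,1)$ has level $m+1$ and affects no other level. So $f_0$ just adds $(1,1)$ to $L$.

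*Suppose $L$ is empty.* Then $a=a'=0$ and $\sigma=1$. The new line $\{(1,1)\}$ adjoins $1$ to both columns and leaves $\partial A$ unchanged. Both assertions follow from (1).

*Suppose $L$ has $p\ge1$ balls.* Neither $L$ nor $\partial L$ has an interior ball. So $L$ has $p+a$ coordinates equal to $1$, and $\partial L$ has $p-1+a'$. Of the two deleted coordinates, exactly $1-\sigma$ equal $1$. Therefore
$$a'=a+\sigma.\tag{3}$$
By (1), we get $\varepsilon_0(\Phi(A))=a$ and $f_0\Phi(A)=b(A)\otimes f_0\partial A$. Adding $(1,1)$ to $L$ changes neither its largest letter nor its largest label. It therefore fixes $b(A)$ and adds one letter $1$ and one label $1$ to $\partial L$. The line with these letters and labels is $\partial L+\{(1,1)\}$. Hence $\Phi(f_0A)=b(A)\otimes f_0\partial A$ as well. $\square$

### Proof for the other colours

By transposition it suffices to treat $f=f_{-k}$ with $k>0$. Write columns as increasing words. Inserting $x$ into $C$ is then a rewriting
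$$xC\rightsquigarrow C'y,$$
where the bumped letter $y$ may be absent. We claim that this rewriting preserves the surviving signs and commutes with $f$, and that applying $f$ does not affect whether $y$ is present.

If $xC$ has at most one letter from $\{k,k+1\}$, this is clear, since changing that letter from $k$ to $k+1$ affects no comparison.

If the signs of $xC$ are exactly $+-$, then either $x=k$ and $k+1\in C$, or both signed letters lie in $C$. In the first case $k+1$ is not bumped, and in the second $k$ is not bumped. So $C'y$ also has signs $+-$, and $f$ kills both words.

The remaining sign patterns are $++$, $-+$, $--$, $++-$ and $-+-$. Let $U$ be a column containing $k$ but not $k+1$, let $V=fU$, and let $W$ be a column containing both letters. The five cases form two complete $f$-strings, and each word in the top row rewrites to the word below it:
$$
\begin{array}{ccccccccc}
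k\,U&\xrightarrow{f}&(k+1)\,U&\xrightarrow{f}&(k+1)\,V&\qquad&k\,W&\xrightarrow{f}&(k+1)\,W\\[3pt]
U\,k&\xrightarrow{f}&V\,k&\xrightarrow{f}&V\,(k+1)&&W\,k&\xrightarrow{f}&W\,(k+1).
\end{array}
$$
This proves the claim.

By Lemma 1, moving an initially empty column through $\operatorname{word}(A)$ by these rewritings produces $C(A)\operatorname{word}(\partial A)$. The signature rule sees a factor of a word only through its surviving signs. So the whole process preserves $\varepsilon_{-k}$ and commutes with $f$. Moreover, $f$ changes neither the input labels nor which insertions bump. It therefore changes neither $D(A)$ nor the labels of the bumped word. Thus $\Phi(fA)=f\Phi(A)$. $\square$

## 5. Proof of Theorem A

If $A\ne O$, then $\partial A$ has fewer balls than $A$. By (2), $\kappa(A)$ is therefore an eventually empty sequence in $\mathcal Y$. We prove
$$\varepsilon_k(\kappa(A))=\varepsilon_k(A),\qquad f_k\kappa(A)=\kappa(f_kA)$$
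by induction on the number of balls.

For $A=O$, all $\varepsilon_k$ vanish and only $f_0$ acts, giving $(\{1\},\{1\}),\varnothing,\ldots$ on both sides. For $A\ne O$, use (2), then (1) with the induction hypothesis for $\partial A$, and then Proposition 2:
$$f_k\kappa(A)=f_k(\mathrm{id}\otimes\kappa)\Phi(A)=(\mathrm{id}\otimes\kappa)f_k\Phi(A)=(\mathrm{id}\otimes\kappa)\Phi(f_kA)=\kappa(f_kA).$$
In the same way, $\varepsilon_k(\kappa(A))=\varepsilon_k(\Phi(A))=\varepsilon_k(A)$.

On both sides $e_k$ is the partial inverse of $f_k$ and vanishes exactly when $\varepsilon_k=0$. So $\kappa$ commutes with $e_k$. It preserves weight, and hence also $\varphi_k$.

It remains to see that $\kappa$ is a bijection onto $\mathcal T$. If a sequence $t$ has $b_1\neq\varnothing$, then a removable box of $b_1$ gives a $-$ in first position. This sign survives, so $e_kt\ne\mathbf 0$ for some $k$. Now use induction on the total number of boxes in the sequence.

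* If $A\ne O$, then $b(A)\ne\varnothing$. So $\kappa(A)=f_k\kappa(e_kA)$ for some $k$, and $\kappa(A)\in\mathcal T$.
* The empty sequence has the unique preimage $O$. For any other $t\in\mathcal T$, choose $k$ with $e_kt\ne\mathbf 0$. Then $e_k$ and $f_k$ are inverse bijections between $\kappa^{-1}(t)$ and $\kappa^{-1}(e_kt)$. So $t$ has exactly one preimage. $\blacksquare$

## 6. Demazure crystals and flagged RSK

Let $\lambda$ be the Young diagram corresponding to the pair of columns $\{\alpha_1>\cdots>\alpha_d\}$ and $\{\beta_1>\cdots>\beta_d\}$. Build $\lambda$ by adding one box at a time, with contents $k_1,\ldots,k_n$. The products $w=s_{k_n}\cdots s_{k_1}$ obtained in this way are the reduced expressions of the Grassmannian permutation of shape $\lambda$. The Demazure crystal $\mathcal M_w$ is
$$\mathcal M_w=\{f_{k_n}^{m_n}\cdots f_{k_1}^{m_1}O: m_1,\ldots,m_n\ge0\}\setminus\{\mathbf 0\},$$
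and $\mathcal T_w$ is defined likewise from the empty pair of tableaux.

Kwon attaches a diagram $\lambda(S)$ to a finite set $S$ of positions as follows. Take the smallest Young diagram containing $S$, record its numbers of rows and columns, delete from $S$ the points on its border strip, and repeat. The recorded pairs describe the diagonal hooks of $\lambda(S)$.

A point of $S$ lies on that border strip exactly when no point of $S$ is $\succ$ it. For $S=\operatorname{supp}A$, round $r$ therefore deletes the points of level $r$ and records $(c_r,d_r)$. Hence
$$\lambda(\operatorname{supp}A)=b(A).\tag{4}$$

**Theorem B** (Kwon [9, Theorems 5.4 and 5.7, Corollary 5.9]).

1. *$\mathcal T_w$ consists of the pairs in $\mathcal T$ with at most $d$ rows whose entries in row $r$ from the bottom are at most $\alpha_r$ in the first tableau and at most $\beta_r$ in the second.*
2. *$\mathcal M_w=\{A:\lambda(\operatorname{supp}A)\subseteq\lambda\}$.*
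3. *$\kappa$ restricts to a bijection $\mathcal M_w\to\mathcal T_w$ that commutes with every $e_k$.*

*Proof.* Rows weakly increase, so the bounds in part 1 say exactly that $b_1\subseteq\lambda$. Call this set $\mathcal T(\lambda)$. Together with $\mathbf 0$, it is stable under every $e_k$. Since $\mathcal T(\varnothing)$ contains only the empty pair, part 1 follows once we show
$$\mathcal T(\lambda)=\bigcup_{m\ge0}f_k^m\,\mathcal T(\lambda\setminus z)\setminus\{\mathbf 0\}$$
for each removable box $z$ of $\lambda$, where $k$ is the content of $z$.

A box outside $\lambda$ that is addable to $b_1\subseteq\lambda$ is also addable to $\lambda$. It cannot have content $k$, because $\sigma_k(\lambda)=-1$. This gives "$\supseteq$".

Conversely, apply $e_k$ to an element of $\mathcal T(\lambda)$ as often as possible. The resulting first diagram does not contain $z$, since otherwise $z$ would be removable from it and give a surviving $-$. This gives "$\subseteq$".

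By Theorem A, $\mathcal M_w=\kappa^{-1}(\mathcal T_w)$, and part 3 holds. By (2), this set is $\{A:b(A)\subseteq\lambda\}$. Part 2 now follows from (4). $\blacksquare$

Describing a Demazure crystal by its first factor is an instance of Littelmann's description by initial directions [14]. Taking characters in Theorem B gives Kwon's flagged Cauchy identity
$$\sum_{S:\ \lambda(S)\subseteq\lambda}\ \prod_{(i,j)\in S}\frac{x_iy_j}{1-x_iy_j}=\sum_{\ell(\nu)\le d}\widehat s_\nu(X_\alpha)\,\widehat s_\nu(Y_\beta).$$
Here $\widehat s_\nu(X_\alpha)$ is the generating function of the semistandard tableaux of rotated shape $\nu$ whose entries in row $r$ from the bottom are at most $\alpha_r$.

For background on abstract crystals and their morphisms, see [5].
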